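\documentclass[3p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EX}{\mathrm{EXACT}}
\newcommand{\pk}[1]{\langle #1\rangle}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mH}{\mathsf{H}}

\begin{document}
\begin{frontmatter}
\title{Exact quantum algorithms recognize two Hamming weights faster than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deciding with certainty whether an $n$-bit string has Hamming weight $w$ takes $\max\{w,n-w\}$ quantum queries. Ambainis, Iraids and Nagaj conjectured that deciding whether the weight is one of $k$ and $l$, where $l-k\geq 2$, takes $\max\{n-k,l\}-1$ queries. In this paper, we prove their conjecture for all $n$, $k$ and $l$. The proof rests on an exact algorithm that outputs the unknown weight $w$ of its input after $\max\{w,n-w\}$ queries, which is optimal on every input.
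\end{abstract}
\end{frontmatter}

\section{Introduction}

An {\em exact quantum query algorithm} reads its input through an oracle and is never allowed to err. The least number of queries with which such an algorithm computes $f$ is denoted $Q_E(f)$ (see \cite{BdW02}). Exact algorithms can have a superlinear advantage over decision trees \cite{Amb13}, but few methods for constructing them are known. Even for symmetric functions, $Q_E$ has been determined only for a handful of families. These include AND and PARITY \cite{BBC+01,CEMM98}, threshold functions and tests for a single Hamming weight \cite{AIS13}, and the weight modulo an integer \cite{CMOW21,YY25}. Recently, every non-constant symmetric function was shown to need at least $\lceil n/2\rceil$ queries \cite{YHLZ26,XXZW26}.

After a single weight, the next case is the function $\EX^n_{k,l}$, which accepts the inputs of weight $k$ or $l$, where $k<l$. Ambainis, Iraids and Nagaj \cite{AIN17} proved that
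\begin{equation}
\max\{n-k,l\}-1\leq Q_E(\EX^n_{k,l})\leq \max\{n-k,l\}+1 .
\end{equation}
They showed that the lower bound is attained when $l-k\in\{2,3\}$, and they conjectured that it is attained whenever $l-k\geq 2$. Yao and Ye \cite{YY25} confirmed this for $k=0$ and for $(k,l)=(1,n-1)$. To our knowledge, no further cases have been settled, apart from complementing the input and checking small $n$.

In this paper we prove the conjecture. Thus the union of two non-adjacent weights is always one query easier to recognize than the harder of the two weights alone. On the way, we construct an algorithm that outputs the weight $w$ of an arbitrary input after $\max\{w,n-w\}$ queries. This is the cost of merely verifying $w$ when it is given in advance. It follows that a symmetric function which vanishes at all weights farther than $g$ from $n/2$ needs at most $n/2+g$ queries. The bound in \cite{AIN17} is $n/2+O(g)$ with a larger constant, and the constant $1$ is optimal.

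Our approach resembles the idea by which Ambainis, Gruska and Zheng \cite{AGZ15} showed that $\mathrm{AND}_n$ is, up to isomorphism, the only function that needs $n$ queries. One query compares two bits, the computation continues on fewer variables, and a query is saved when what remains is an equality test rather than an AND. For $\EX^n_{k,n-k}$, deleting $k$ pairs of unequal bits leaves an equality test on $n-2k$ bits. This suggests a cost of $k+(n-2k-1)$, which is the conjectured value. The obstacle is that a comparison cannot be forced to return an unequal pair.

We overcome it by running the recursion in superposition. A branch that fails to find a pair spends its queries on excluding weights, from the middle outwards, and it interferes with the branches that are one pair ahead. The query that searches for an unequal pair is due to Ambainis, Iraids and Smotrovs \cite{AIS13}, following Montanaro, Jozsa and Mitchison \cite{MJM15}. Keeping two consecutive steps of the recursion coherent is the idea behind the algorithms for $l-k\leq3$ in \cite{AIN17}. The new ingredients are a cascade of such recursions, one for each excluded pair of weights, a proof that the cascade never runs out of amplitude, and a way to end it one query early.

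We reach the main result in four steps. First we reduce the design of algorithms to bookkeeping with non-negative numbers. Then we compute the Hamming weight. Next we modify that algorithm to recognize two complementary weights, and finally we deduce the general case.

Section~2 fixes notation and proves the lower bound. Section~3 treats the removal of pairs, Section~4 the Hamming weight, and Section~5 complementary weights. Section~6 contains the main theorem, and Section~7 concludes.

\section{Preliminaries}

\subsection{Boolean functions}

For $x\in\{0,1\}^n$, let $|x|$ be the number of ones in $x$, and put
\begin{equation}
\hat x_i=(-1)^{x_i},\qquad s=\sum_{i=1}^n\hat x_i=n-2|x| .
\end{equation}
Note that $\max\{|x|,n-|x|\}=(n+|s|)/2$. A function is {\em symmetric} if it depends only on $|x|$, or equivalently only on $s$.

Throughout, $m$, $m'$, $\mu$ and $d$ denote integers of the same parity as $n$, and their ranges are understood in steps of two. We use the polynomials
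\begin{equation}
Z_\mu(s)=(s+\mu)(s+\mu-2)\cdots(s-\mu)\quad(\mu\geq0),\qquad Z_{-1}(s)=1 .
\end{equation}
The degree of $Z_\mu$ is $\mu+1$, and $Z_\mu=(s^2-\mu^2)Z_{\mu-2}$ for $\mu\geq1$. On an input $x$, the value $Z_\mu(s)$ is zero exactly when $|s|\leq\mu$.

\subsection{The exact query model}

Every basis state of an algorithm is attached to one input bit or to none. A query multiplies a state attached to $x_i$ by $\hat x_i$ and fixes the unattached states. Between queries the algorithm may apply any unitary that does not depend on $x$. It may also measure and stop. Measurements can be deferred, so an algorithm that is always correct and always stops within $T$ queries shows that $Q_E(f)\leq T$.

\subsection{Some special functions}

The following values are from \cite{AIS13}. Only the second is used in a proof, namely in Corollary~\ref{C-tails}.
\begin{enumerate}
\item The function $\EX^n_k$ accepts $x$ iff $|x|=k$, and $Q_E(\EX^n_k)=\max\{k,n-k\}$.
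\item The function $\mathrm{Th}^n_k$ accepts $x$ iff $|x|\geq k$, and $Q_E(\mathrm{Th}^n_k)=\max\{k,n-k+1\}$ for $1\leq k\leq n$. In particular, the majority of $2r+1$ bits costs $r+1$ queries.
\end{enumerate}

\subsection{Multilinear polynomials}

After $T$ queries, every amplitude is a multilinear polynomial in $x$ of degree at most $T$ \cite{BBC+01}. This gives the lower bound by a standard argument.

\begin{lemma}\label{L-lower}
Let $w\in S\subseteq\{0,\ldots,n\}$. Suppose that an outcome obtained after $T$ queries has positive probability on some input of weight $w$, and probability zero on all inputs whose weight is not in $S$. Then $T\geq\max\{w,n-w\}-|S|+1$.
\end{lemma}
\begin{proof}
Take an amplitude of this outcome that is non-zero at an input $x$ of weight $w$. Average it over the inputs obtained from $x$ by changing $i$ zeros to ones. The average is a polynomial in $i$ of degree at most $T$. It is non-zero at $i=0$, and it vanishes at each $i\in\{1,\ldots,n-w\}$ with $w+i\notin S$. Hence $T\geq n-w-|S|+1$. Changing ones to zeros instead gives $T\geq w-|S|+1$.
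\end{proof}

\section{Removing pairs of bits}

For $0\leq m\leq n$, put $j=(n-m)/2$ and define the unnormalized vector
\begin{equation}
\Psi_m=\sum_{\pi}\ \prod_{r=1}^{j}(\hat x_{a_r}-\hat x_{b_r})\,|\pi\rangle .
\end{equation}
Here $\pi$ runs over all sequences $(a_1b_1,\ldots,a_jb_j)$ of disjoint pairs of indices with $a_r<b_r$. The vector $\Psi_n$ is a fixed unit vector, and we set $\Psi_{-1}=0$. If $\pi$ has a non-zero amplitude, then each of its pairs consists of unequal bits, so the $m$ unpaired values $\hat x_i$ sum to $s$. In particular,
\begin{equation}\label{E-zero}
\Psi_m=0\quad\mbox{whenever } |s|>m .
\end{equation}

\begin{lemma}\label{L-query}
Let $1\leq m\leq n$. There is a unitary using one query that, for all polynomials $P(s)$ and $Q(s)$, maps $P\Psi_m\oplus Q\Psi_{m-2}$ to
\begin{equation}\label{E-query}
\frac{sP+(m^2-s^2)Q}{m}\,\Psi_m\ \oplus\ \frac{P-sQ}{m}\,\Psi_{m-2}.
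\end{equation}
\end{lemma}
\begin{proof}
We act separately for each sequence $\pi$ that occurs in $\Psi_m$. Let $I$ be its set of $m$ unpaired indices. Write $|0\rangle$ for $|\pi\rangle$, and $|ab\rangle$ for the extension of $\pi$ by a pair $a<b$ from $I$. For $a\in I$ put
\begin{equation}
v_a=\frac1{\sqrt m}\Big(|0\rangle+\sum_{b\in I,\,b>a}|ab\rangle-\sum_{b\in I,\,b<a}|ba\rangle\Big).
\end{equation}
These vectors are orthonormal and do not depend on $x$. Hence one query implements the involution $R$ that multiplies each $v_a$ by $\hat x_a$ and fixes their orthogonal complement.

We may assume that the amplitude of $\pi$ is non-zero, so that $\sum_{a\in I}\hat x_a=s$. Let $\phi=\sum_{a<b}(\hat x_a-\hat x_b)|ab\rangle$. Then $\sum_a v_a=\sqrt m\,|0\rangle$ and $\sum_a\hat x_av_a=(s|0\rangle+\phi)/\sqrt m$. Therefore $R|0\rangle=(s|0\rangle+\phi)/m$. Applying $R$ once more gives $R\phi=((m^2-s^2)|0\rangle-s\phi)/m$. Now apply $R$ to $P|0\rangle+Q\phi$ and sum over $\pi$.
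\end{proof}

\medskip\noindent
{\bf Definition 1:} Let $p$ be a non-zero polynomial and let $c\geq0$ be a number that does not depend on $x$. The {\em packet} $\pk{p,m;c}$ is the vector $\sqrt c\,p(s)\Psi_m\otimes|\tau\rangle$, where $\tau$ is a label used by no other packet. Its {\em type} is $\pk{p,m}$, its {\em size} is $m$, its {\em mass} is $c$, and its {\em time} is $(n-m)/2+\deg p$.
\medskip

A unitary on the labels can change the sign of a packet, split a packet into packets of the same type, or merge packets of the same type. These operations use no query and preserve the total mass of each type.

\begin{lemma}\label{L-moves}
Let $M=m^2$, $c\geq0$ and $0\leq y,\Delta<M$, and put $\nu=My/(M-\Delta)$. Each move in Table~\ref{T1} takes one query.
\end{lemma}

\begin{table}[ht]
\caption{The three moves. We use $\mF$ for $m\geq1$, and $\mR$ and $\mH$ for $m\geq 3$.}\label{T1}
\begin{center}
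\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Move & Consumes & Produces\\
\hline
$\mF(p,m;c)$ & $\pk{p,m;c}$ & $\pk{sp,m;c/M}$\\
 & & $\pk{p,m-2;c/M}$\\
\hline
$\mR(p,m,y;c)$ & $\pk{sp,m;(M-y)^2c/M}$ & $\pk{(s^2-y)p,m;c}$\\
 & $\pk{p,m-2;y^2c/M}$ & $\pk{sp,m-2;c}$\\
\hline
$\mH(p,m,y,\Delta;c)$ & $\pk{(s^2-\nu)p,m;(M-\Delta)^2c/M^2}$ & $\pk{s(s^2-y-\Delta)p,m;c/M}$\\
 & $\pk{sp,m-2;\Delta^2c/M^2}$ & $\pk{(s^2-y)p,m-2;c/M}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
In Eq.~(\ref{E-query}), take $(P,Q)$ to be $\sqrt c\,p$ times
\[
(1,\,0),\qquad \frac1m\big((M-y)s,\,-y\big),\qquad \frac1M\big((M-\Delta)s^2-My,\,-\Delta s\big),
\]
respectively. The results are $\sqrt c\,p$ times $(s,1)/m$, $(s^2-y,s)$ and $(s(s^2-y-\Delta),s^2-y)/m$.
\end{proof}

\medskip\noindent
{\bf Definition 2:} A {\em schedule} is a finite list of moves, each with $c\geq0$, such that for every type the mass consumed is at most the mass produced. The initial packet $\pk{1,n;1}$ counts as produced. The packets that are not consumed are the {\em outputs}.
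\medskip

Every schedule is an algorithm. Indeed, the packets consumed by a move have a common time $t$, and the packets it produces have time $t+1$. After $t$ queries we merge and split the packets of time $t$ as required and set the outputs aside. All moves that consume packets of time $t$ act on orthogonal subspaces, so query $t+1$ performs them together. An output of time $t$ is therefore available after $t$ queries.

Our schedules are built from the following part, which multiplies a polynomial by $s^2-\mu^2$.

\medskip\noindent
{\bf Definition 3:} Let $1\leq\mu\leq n$, and let $h(m)\geq0$ be given for $\mu\leq m\leq n$. Put $u(n+2)=v(n+2)=a(n+2)=0$ and, for decreasing $m$,
\begin{align}
g(m)&=h(m)+u(m+2), & a(m)&=g(m)-\mu^2v(m+2) && (\mu\leq m\leq n),\label{E-ga}\\
u(m)&=\frac{g(m)}{m^2-\mu^2}, & v(m)&=\frac{u(m)+v(m+2)}{m^2-\mu^2} && (\mu<m\leq n).\label{E-uv}
\end{align}
For a polynomial $p$, the {\em relay} $(p,\mu,h)$ consists of the moves $\mF(p,m;a(m))$ and $\mR(p,m,\mu^2;v(m))$ for $\mu<m\leq n$.
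\medskip

The numbers $g$, $u$ and $v$ are non-negative. The sign of $a$ is what has to be checked.

\begin{lemma}\label{L-relay}
The following identities hold:
\begin{align}
h(m)+\frac{a(m+2)}{(m+2)^2}&=a(m)+\frac{\mu^4v(m+2)}{(m+2)^2} && (\mu\leq m\leq n),\label{E-bal1}\\
\frac{a(m)}{m^2}+v(m+2)&=\frac{(m^2-\mu^2)^2v(m)}{m^2} && (\mu<m\leq n).\label{E-bal2}
\end{align}
Suppose that $a(m)\geq0$ for all $m$, and that the relay is supplied with $\pk{p,m;h(m)}$ for $\mu\leq m\leq n$. Then all its moves can be performed, and it leaves exactly
\begin{equation}\label{E-left}
\pk{(s^2-\mu^2)p,m;v(m)}\ \ (\mu<m\leq n),\qquad \pk{p,\mu;a(\mu)},\qquad \pk{sp,\mu;v(\mu+2)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu<m\leq n$. We have $a(m)+m^2v(m+2)=(m^2-\mu^2)(u(m)+v(m+2))$, which gives Eq.~(\ref{E-bal2}). Substituting $v(m+2)=(m^2-\mu^2)v(m)-u(m)$ into the definition of $a(m)$ gives
\[
\frac{a(m)}{m^2}=u(m)-\mu^2v(m)+\frac{\mu^4v(m)}{m^2}.
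\]
Use this with $m+2$ in place of $m$ and add $h(m)$ to obtain Eq.~(\ref{E-bal1}) for $m<n$. For $m=n$ it reads $h(n)=a(n)$.

By Table~\ref{T1}, the left sides of Eqs.~(\ref{E-bal1}) and (\ref{E-bal2}) are the available masses of the types $\pk{p,m}$ and $\pk{sp,m}$. For $m>\mu$ the right sides are the masses consumed. For $m=\mu$ no move is made at size $\mu$, so the last two packets in (\ref{E-left}) remain.
\end{proof}

\section{The Hamming weight}

We connect relays in a cascade. If $n$ is even, {\em stage} $0$ consists of the moves $\mF(1,m;m^2v_0(m))$ for $2\leq m\leq n$, where
\begin{equation}
v_0(m)=\prod_{m\leq m'\leq n}\frac1{m'^2}.
\end{equation}
It turns the initial packet into $\pk{1,0;v_0(2)}$ and the packets $\pk{Z_0,m;v_0(m)}$ for $2\leq m\leq n$.

For $1\leq\mu\leq n$, {\em stage} $\mu$ is the relay $(Z_{\mu-2},\mu,h_\mu)$, and we denote its numbers by $g_\mu$, $a_\mu$, $u_\mu$, $v_\mu$. For $\mu\geq2$ we put $h_\mu=v_{\mu-2}$. For odd $n$ we put $h_1(n)=1$ and $h_1(m)=0$ for $m<n$. Thus stage $\mu$ produces the packets $\pk{Z_\mu,m;v_\mu(m)}$, and these are exactly the supply of stage $\mu+2$.

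The next lemma shows that all masses in the cascade are non-negative.

\begin{lemma}\label{L-pos}
Let $1\leq\mu\leq n$. For $\mu\leq m\leq n$ we have
\begin{align}
(2\mu-2)\,u_\mu(m+2)&\leq(m-\mu+2)\,h_\mu(m),\label{I1}\\
2\mu(m+\mu)\,v_\mu(m+2)&\leq g_\mu(m).\label{I2}
\end{align}
For $\mu<m\leq n$ we have
\begin{align}
(2\mu-2)(m-\mu)\,u_\mu(m)&\leq h_\mu(m),\label{I3}\\
2\mu(m-\mu)\,v_\mu(m)&\leq u_\mu(m),\label{I4}\\
v_\mu(m+2)&\leq(m-\mu)^2\,v_\mu(m).\label{I5}
\end{align}
In particular, $g_\mu(m)\geq4\mu^2v_\mu(m+2)$ and $a_\mu(m)\geq0$.
\end{lemma}
\begin{proof}
We first show that for $m>\mu$ the first two inequalities imply the other three. By (\ref{I1}),
\[
(2\mu-2)(m^2-\mu^2)u_\mu(m)=(2\mu-2)\big(h_\mu(m)+u_\mu(m+2)\big)\leq(m+\mu)h_\mu(m),
\]
which is (\ref{I3}). Inequality (\ref{I2}) says that $2\mu v_\mu(m+2)\leq(m-\mu)u_\mu(m)$. Use this to eliminate either term on the right of $(m^2-\mu^2)v_\mu(m)=u_\mu(m)+v_\mu(m+2)$. We get
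\[
\frac{m+\mu}{m-\mu}\,v_\mu(m+2)\leq(m^2-\mu^2)v_\mu(m)\leq\frac{m+\mu}{2\mu}\,u_\mu(m),
\]
which gives (\ref{I5}) and (\ref{I4}).

We now prove (\ref{I1}) and (\ref{I2}) by induction on $\mu$ and, for fixed $\mu$, by downward induction on $m$.

{\bf BASIS}: For $m=n$, both left sides are zero.

{\bf INDUCTION}: Let $m<n$. For $\mu=1$, inequality (\ref{I1}) is trivial. For $\mu\geq2$, we apply (\ref{I3}) at $m+2$ and then (\ref{I5}) for stage $\mu-2$:
\[
(2\mu-2)(m-\mu+2)\,u_\mu(m+2)\leq v_{\mu-2}(m+2)\leq(m-\mu+2)^2v_{\mu-2}(m).
\]
If $\mu=2$, the second step is an equality by the definition of $v_0$. This proves (\ref{I1}). Next, (\ref{I1}) at $m$ and (\ref{I4}) at $m+2$ give
\[
g_\mu(m)=h_\mu(m)+u_\mu(m+2)\geq\frac{m+\mu}{m-\mu+2}\,u_\mu(m+2)\geq2\mu(m+\mu)\,v_\mu(m+2),
\]
which is (\ref{I2}).
\end{proof}

\begin{theorem}\label{Th-weight}
There is a quantum algorithm that, on every $x\in\{0,1\}^n$, outputs $|x|$ with certainty and stops after exactly $\max\{|x|,n-|x|\}$ queries. An algorithm that always outputs $|x|$ correctly cannot stop earlier with positive probability on any input.
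\end{theorem}
\begin{proof}
The second statement is Lemma~\ref{L-lower} with $|S|=1$.

By Lemmas~\ref{L-relay} and \ref{L-pos}, all the stages together form a schedule. If $n$ is even, one output is $\pk{1,0;v_0(2)}$. It has time $n/2$ and vanishes unless $s=0$, so we report $s=0$ on it.

The remaining outputs are $\pk{Z,\mu;a_\mu(\mu)}$ and $\pk{sZ,\mu;v_\mu(\mu+2)}$ for $1\leq\mu\leq n$, where $Z=Z_{\mu-2}$. Write $g=g_\mu(\mu)$ and add the move
\[
\mF\big(Z,\mu;\ g/2-\mu^2v_\mu(\mu+2)\big).
\]
Its mass is non-negative by Lemma~\ref{L-pos}, and it equals $a_\mu(\mu)-g/2$. The packet of type $\pk{Z,\mu-2}$ that it produces is the zero vector, by Eq.~(\ref{E-zero}) and the definition of $Z$. So after $(n+\mu)/2$ queries we hold
\[
\pk{Z,\mu;g/2}\qquad\mbox{and}\qquad\pk{sZ,\mu;g/(2\mu^2)} .
\]
A Hadamard transform on the two labels turns these into the vectors $\frac{\sqrt g}{2}(1\pm s/\mu)Z(s)\Psi_\mu$. Since $Z(s)\Psi_\mu$ vanishes unless $|s|=\mu$, the vector with sign $\pm$ vanishes unless $s=\pm\mu$. We measure whether the state lies in one of the two corresponding subspaces, and if it does, we stop and report that value of $s$.

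Every output has now been assigned an answer, and a wrong answer has amplitude zero. So the algorithm reports $s$ with probability one, after $(n+|s|)/2$ queries.
\end{proof}

\begin{corollary}\label{C-tails}
Let $f$ be symmetric and let $0\leq k\leq l\leq n$.
\begin{enumerate}
\item[1)] If $f$ is constant on the set of inputs whose weight is outside $[k,l]$, then $Q_E(f)\leq\max\{n-k,l\}$.
\item[2)] If $f$ is constant on the weights below $k$ and constant on the weights above $l$, then $Q_E(f)\leq\max\{n-k,l\}+1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $d=\max\{n-2k,2l-n\}$, so that $(n+d)/2=\max\{n-k,l\}$, and run only the stages $\mu\leq d$, ending each as in Theorem~\ref{Th-weight}. Within $(n+d)/2$ queries we learn $s$ whenever $|s|\leq d$. If no value has been reported by then, the weight is outside $[k,l]$. This proves 1).

For 2), the other outputs have type $\pk{Z_d,m}$ with $m\geq d+2$, and time $(n-m)/2+d+1$. On such an output we measure $\pi$. The $m$ unpaired values sum to $s$, and $|s|\geq d+2$. So the sign of $s$ is the majority of any $m-d-1$ of them, which costs $(m-d)/2$ further queries. The total is $(n+d)/2+1$.
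\end{proof}

Neither bound can be lowered in general. The first is attained by $\EX^n_k$ with $l=k$, and the second by $\mathrm{Th}^n_{l+1}$ with $n/2\leq k=l<n$.

\section{Two complementary weights}

Fix $2\leq d\leq n$. Theorem~\ref{Th-weight} decides whether $|s|=d$ with $(n+d)/2$ queries. In this section we save one of them. The aim is to accept on packets of type $\pk{Z_{d-2},d}$, whose time is $(n+d)/2-1$. The cascade also produces $Z_{d-2}$ at sizes larger than $d$, where it cannot yet be accepted, so we must change its last stages.

Assume that $d\geq3$, and put
\begin{equation}
p=Z_{d-4},\qquad h=h_{d-2},\qquad y=(d-2)^2,\qquad \Delta=d^2-y=4(d-1),\qquad M=(d+2)^2 .
\end{equation}
We will feed the supply of stage $d-2$ into the relay $(p,d,h)$, which multiplies by $s^2-d^2$ instead of $s^2-y$. Denote its numbers by $\tilde g$, $\tilde a$, $\tilde u$, $\tilde v$. They can be expressed through those of the original cascade.

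\begin{lemma}\label{L-tilde}
For $d<m\leq n+2$ we have
\begin{equation}\label{E-tilde}
\tilde u(m)=u_{d-2}(m)+\Delta v_{d-2}(m)+\Delta^2u_d(m),\qquad
\tilde v(m)=v_{d-2}(m)+2\Delta u_d(m)+\Delta^2v_d(m).
\end{equation}
Consequently, for $d\leq m\leq n$,
\begin{equation}\label{E-gtilde}
\tilde g(m)=g_{d-2}(m)+\Delta v_{d-2}(m+2)+\Delta^2u_d(m+2).
\end{equation}
\end{lemma}
\begin{proof}
All terms in Eq.~(\ref{E-tilde}) vanish at $m=n+2$. For $d<m\leq n$, write $m^2-d^2=(m^2-y)-\Delta$. Then Eq.~(\ref{E-uv}) gives
\begin{align*}
(m^2-d^2)u_{d-2}(m)&=u_{d-2}(m+2)+h(m)-\Delta u_{d-2}(m),\\
(m^2-d^2)v_{d-2}(m)&=v_{d-2}(m+2)+u_{d-2}(m)-\Delta v_{d-2}(m),\\
(m^2-d^2)u_d(m)&=u_d(m+2)+v_{d-2}(m),\\
(m^2-d^2)v_d(m)&=v_d(m+2)+u_d(m).
\end{align*}
Combine these with the coefficients $(1,\Delta,\Delta^2,0)$, and with $(0,1,2\Delta,\Delta^2)$. We see that the right sides in Eq.~(\ref{E-tilde}) satisfy the recursions that define $\tilde u$ and $\tilde v$. Eq.~(\ref{E-gtilde}) follows from $\tilde g(m)=h(m)+\tilde u(m+2)$.
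\end{proof}

\begin{lemma}\label{L-top}
Let $d\geq3$.
\begin{enumerate}
\item[1)] $\tilde a(m)\geq0$ for $d+2\leq m\leq n$.
\item[2)] $\tilde g(d)\geq d^2(1-\Delta/M)\,\tilde v(d+2)$.
\item[3)] If $d\geq4$, then $y^2\tilde g(d)\leq d^2\Delta^2h(d-2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d\leq m\leq n$, put $\xi=m+2-d$, $V=v_{d-2}(m+2)$ and $U=\Delta u_d(m+2)$. Apply (\ref{I3}) and (\ref{I4}) for stage $d$ at $m+2$, and (\ref{I2}) for stage $d-2$ at $m$. With Lemma~\ref{L-tilde} they give
\begin{equation}\label{E-UV}
U\leq\frac{2V}{\xi},\qquad
\tilde v(m+2)\leq V+\Big(2+\frac{2(d-1)}{d\xi}\Big)U,\qquad
\tilde g(m)\geq\big(2(d-2)(m+d-2)+\Delta\big)V+\Delta U .
\end{equation}
For $m=n$ these hold trivially, because $U=V=\tilde v(n+2)=0$.

1) Here $\xi\geq4$, so $U\leq V/2$ and
\[
\tilde a(m)=\tilde g(m)-d^2\tilde v(m+2)\geq\Big(4d^2-4d-4-2d^2-\frac{d(d-1)}4\Big)V=\frac{7d^2-15d-16}{4}\,V\geq0 .
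\]

2) For $m=d$, the bounds (\ref{E-UV}) read $U\leq V$, $\tilde v(d+2)\leq V+(3d-1)U/d$ and $\tilde g(d)\geq\Delta((d-1)V+U)$. Hence
\[
(4d-1)\tilde g(d)-\Delta d^2\tilde v(d+2)\geq\Delta(3d^2-5d+1)(V-U)\geq0 .
\]
That is, $\tilde g(d)\geq d^2\big(1-\frac3{4d-1}\big)\tilde v(d+2)$. It remains to note that $3/(4d-1)\leq\Delta/M$. This is equivalent to $13d^2-32d-8\geq0$, which holds for $d\geq3$.

3) We have $g_{d-2}(d)=\Delta u_{d-2}(d)$ and $u_{d-2}(d)+v_{d-2}(d+2)=\Delta v_{d-2}(d)$. So Eq.~(\ref{E-gtilde}) gives
\[
\tilde g(d)=\Delta^2\big(v_{d-2}(d)+u_d(d+2)\big).
\]
By (\ref{I1}) with $\mu=m=d$, by (\ref{I4}) with $\mu=d-2$ and $m=d$, and by (\ref{I1}) with $\mu=m=d-2$, respectively,
\[
u_d(d+2)\leq\frac{v_{d-2}(d)}{d-1},\qquad v_{d-2}(d)\leq\frac{u_{d-2}(d)}{4(d-2)},\qquad u_{d-2}(d)\leq\frac{h(d-2)}{d-3}.
\]
Therefore
\[
\frac{y^2\tilde g(d)}{d^2\Delta^2}\leq\frac{(d-2)^2}{d(d-1)}\cdot\frac{d-2}{4(d-3)}\cdot h(d-2)\leq h(d-2).\qedhere
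\]
\end{proof}

\begin{theorem}\label{Th-sym}
Let $2\leq d\leq n$ and $d\equiv n\pmod 2$. An exact quantum algorithm decides whether $|s|=d$ with $T=(n+d)/2-1$ queries.
\end{theorem}
\begin{proof}
We distinguish two cases. The first is known from \cite{AIN17}, and we include it for completeness.

{\bf Case 1:} $d=2$. Use the relay $(1,2,h)$ whose only supply is the initial packet, that is, $h(n)=1$ and $h(m)=0$ for $m<n$. For $4\leq m\leq n$, Eq.~(\ref{E-uv}) gives
\[
v(m)=u(m)\sum_{m\leq m'\leq n}\frac1{m'^2-4}\leq\frac{u(m)}4\sum_{i\geq2}\frac1{i^2-1}=\frac{3}{16}\,u(m).
\]
So $a(n)=1$, and $a(m)=u(m+2)-4v(m+2)\geq0$ for $m<n$. Add the move $\mF(1,2;a(2))$. The outputs have types $\pk{s,2}$, $\pk{1,0}$ and $\pk{s^2-4,m}$ with $m\geq4$, and their times are at most $n/2=T$. The first type vanishes unless $|s|=2$, and the others vanish if $|s|=2$. We accept on the first type only.

{\bf Case 2:} $d\geq3$. Run the stages $\mu\leq d-4$; there are none if $d=3$. By Lemma~\ref{L-relay} we then have the packets $\pk{p,m;h(m)}$ for $d-2\leq m\leq n$. The other packets left by these stages have size at most $d-4$ and time less than $T$. Put
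\begin{equation}
c=\tilde v(d+2),\qquad \nu=\frac{My}{M-\Delta},\qquad
\alpha=\tilde a(d)+\frac{(d^4-y^2)c}{M},\qquad
\beta=\frac{\alpha}{d^2}+\frac{(M-2\Delta)c}{M}.
\end{equation}
Since $d^4-y^2=\Delta(d^2+y)$, part 2) of Lemma~\ref{L-top} gives
\begin{equation}\label{E-alpha}
\alpha\geq\Delta yc/M\geq0 .
\end{equation}
Also $M-2\Delta=d^2-4d+12>0$, so $\beta\geq0$. Substituting $\tilde a(d)=\tilde g(d)-d^2c$ gives
\begin{equation}\label{E-beta}
d^2\beta=\tilde g(d)-\Delta^2c/M\leq\tilde g(d).
\end{equation}
Finally, $y+\Delta=d^2<M$ implies $\nu<M$. We now add the following moves.
\begin{enumerate}
\item[1)] All moves of the relay $(p,d,h)$ except $\mR(p,d+2,d^2;c)$.
\item[2)] $\mR\big(p,d+2,\nu;\ (M-\Delta)^2c/M^2\big)$.
\item[3)] $\mF(p,d;\alpha)$.
\item[4)] $\mH(p,d+2,y,\Delta;c)$.
\item[5)] $\mR(p,d,y;\ d^2\beta/\Delta^2)$.
\end{enumerate}
If $n=d$, then $c=0$ and items 1), 2) and 4) are omitted. The masses in 1) are non-negative by part 1) of Lemma~\ref{L-top}.

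We check that this is a schedule. Since $M-\nu=M(M-d^2)/(M-\Delta)$, move 2) consumes mass $(M-d^2)^2c/M$ of type $\pk{sp,d+2}$, exactly as the omitted move would. Hence the types $\pk{p,m}$ and $\pk{sp,m}$ with $m\geq d+2$ are balanced by Eqs.~(\ref{E-bal1}) and (\ref{E-bal2}). Table~\ref{T2} lists the remaining types that are consumed. The mass produced in its first row comes from Eq.~(\ref{E-bal1}) at $m=d$.

\begin{table}[ht]
\caption{The balance at the end of the algorithm.}\label{T2}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Type & Mass produced & Mass consumed\\
\hline
$\pk{p,d}$ & $\tilde a(d)+d^4c/M$ & $y^2c/M$ by 2), and $\alpha$ by 3)\\
\hline
$\pk{(s^2-\nu)p,d+2}$ & $(M-\Delta)^2c/M^2$ & $(M-\Delta)^2c/M^2$ by 4)\\
\hline
$\pk{sp,d}$ & $(M-\Delta)^2c/M^2+\alpha/d^2$ & $\Delta^2c/M^2$ by 4), and $\beta$ by 5)\\
\hline
$\pk{p,d-2}$ & $h(d-2)+\alpha/d^2$ & $y^2\beta/\Delta^2$ by 5)\\
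\hline
\end{tabular}
\end{center}
\end{table}

In the first three rows the two masses are equal, by the definitions of $\alpha$ and $\beta$. Consider the last row. If $d\geq4$, then Eq.~(\ref{E-beta}) and part 3) of Lemma~\ref{L-top} give $y^2\beta/\Delta^2\leq h(d-2)$. If $d=3$, then $y=1$, $\Delta=8$ and $M=25$. Eq.~(\ref{E-alpha}) gives $c\leq25\alpha/8$, so $\beta=\alpha/9+9c/25\leq2\alpha$ and $y^2\beta/\Delta^2\leq\alpha/32\leq\alpha/d^2$. So we have a schedule.

Because $(s^2-y)p=Z_{d-2}$, its outputs are of three kinds.
\begin{enumerate}
\item[a)] Packets of type $\pk{Z_{d-2},d}$, from moves 4) and 5). They vanish unless $|s|=d$.
\item[b)] Packets of type $\pk{(s^2-d^2)p,m}$ with $m\geq d+4$, and of type $\pk{s(s^2-d^2)p,d+2}$. They vanish if $|s|=d$.
\item[c)] Packets of size at most $d-2$, namely those of types $\pk{p,d-2}$ and $\pk{sp,d-2}$ and those left by the earlier stages. They vanish if $|s|=d$, by Eq.~(\ref{E-zero}).
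\end{enumerate}
Since $\deg p=d-3$, every output has time at most $T$. After $T$ queries we measure the label, accept on a), and reject on b) and c). The answer is always correct.
\end{proof}

For example, let $n=5$ and $d=3$. Then $c=1/256$, $\alpha=51c/5$ and $\beta=112c/75$. The accepting mass is $c/25+9\beta/64=1/1024$. For $|s|=3$ we have $Z_1(s)^2=64$ and $\|\Psi_3\|^2=16$, so the algorithm accepts with probability one after three queries.

\section{Two arbitrary weights}

We can now prove the conjecture of Ambainis, Iraids and Nagaj.

\begin{theorem}\label{Th-main}
If $0\leq k<l\leq n$ and $l-k\geq2$, then
\[
Q_E(\EX^n_{k,l})=\max\{n-k,l\}-1 .
\]
\end{theorem}
\begin{proof}
The lower bound was proved in \cite{AIN17}. It also follows by applying Lemma~\ref{L-lower} to the accepting outcome, with $S=\{k,l\}$ and $w=k,l$.

For the upper bound we append known bits to the input, as in \cite{AIS13,AIN17}. A query to the longer string costs one query to $x$. Let $d=l-k$.

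{\bf Case 1:} $k+l\geq n$. Append $k+l-n$ zeros. The new length is $k+l$, so the accepted weights $k$ and $l$ are exactly those with $|s|=d$. By Theorem~\ref{Th-sym}, $(k+l+d)/2-1=l-1$ queries suffice.

{\bf Case 2:} $k+l<n$. Append $n-k-l$ ones. The new length is $2n-k-l$, and the accepted weights become $n-l$ and $n-k$. Again these are exactly the weights with $|s|=d$, and $(2n-k-l+d)/2-1=n-k-1$ queries suffice.
\end{proof}

For more than two weights, the preceding sections give the following estimate.

\begin{corollary}
Let $f$ be a symmetric function that accepts exactly $r\geq1$ weights, of which the smallest is $k$ and the largest is $l$. Then
\[
\max\{n-k,l\}-r+1\leq Q_E(f)\leq\max\{n-k,l\}.
\]
\end{corollary}
\begin{proof}
Combine Lemma~\ref{L-lower} with part 1) of Corollary~\ref{C-tails}.
\end{proof}

\section{Conclusion}

We have determined the exact quantum query complexity of $\EX^n_{k,l}$ whenever $l-k\geq2$. We have also shown that an unknown Hamming weight can be found, with certainty, as fast as a given one can be verified. Both algorithms are explicit. They consist of three kinds of one-query moves, with masses given by rational recursions.

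Adjacent weights lie outside the conjecture, and we do not settle that case. There $Q_E(\EX^n_{k,k+1})$ is either $\max\{n-k,k+1\}-1$ or $\max\{n-k,k+1\}$, and both values occur. For $n\geq3$, the function $\EX^n_{0,1}$ is a negated threshold function and costs $n-1$ queries, whereas $\EX^5_{3,4}$ costs four \cite{XZW+26}. It would be interesting to find the boundary between the two behaviours, and to see whether other schedules give optimal algorithms for all symmetric functions.

\end{document}
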